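\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\braid}{\operatorname{braid}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Spaces of holonomic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holonomic knot is the $2$-jet extension of a function on the circle,
provided this curve is embedded. It is framed if the function is Morse.
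Ekholm and Wolff bounded the Whitney index $W$ and the self linking
number $S$ of framed holonomic knots, and refined $S$ to a collection of
isotopy invariants.

We determine the weak homotopy type of the space of framed holonomic
knots: it is that of the space of closed braids. The components
correspond to conjugacy classes of braids and are classifying spaces of
centralizers. This gives the exact range of $(W,S)$ in each knot class.

We then show that Vassiliev's Smale principle for holonomic knots, which
holds in dimensions greater than three, is false in $3$-space. The space
of all unknots is homotopy equivalent to $SO(3)$, but the space of
holonomic unknots has non-zero rational homology in degree one or two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Holonomic knots in families}\label{1A}
For a smooth periodic function $f$, write $j^2f=(f,f',f'')$. This is a
closed curve in $\R^3$, which has coordinates $(x,y,z)$. If the curve is
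embedded it is called a {\em holonomic knot}, and we identify it with
$f$. It is {\em framed} if all critical points of $f$ are
non-degenerate. Its projection to the $xy$-plane is then an immersion,
and it has a Whitney index $W$ and a self linking number $S$. The number
of local maxima of $f$ is $-W$.

Let $\cH$ be the space of holonomic knots, with the $C^\infty$-topology.
The circle acts freely on $\cH$ by translating the variable. We denote
the quotient by $\bar\cH$, and the subspace of framed knots with $W=-n$
by $\cF_n\subset\bar\cH$.

Holonomic knots are due to Vassiliev \cite{V}. He showed that every knot
class contains one, and he proved a {\em Smale principle} in higher
dimensions: for $d>3$, the space of embedded $(d-1)$-jet extensions is
homotopy equivalent to the space of all knots in $\R^d$. For $d=3$,
Birman and Wrinkle \cite{BW} proved this principle on the level of path
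components.

Framed holonomic knots were studied by Ekholm and Wolff \cite{EW}. They
proved that in a knot class $K$ of braid index $\braid(K)$ and genus
$g(K)$,
\begin{equation}\label{EW}
W\le-\braid(K),\qquad W+|S|\le 2g(K)-1.
\end{equation}
They also wrote $S$ as a sum of $\lfloor n/2\rfloor$ locally constant
functions $S_j$ on $\cF_n$, and deduced that $K$, $W$ and $S$ do not
determine the component. Classical invariants of holonomic knots are also
the subject of Bergqvist's paper \cite{Be}, which we have not been able
to consult.

\subsection{The space of framed holonomic knots}
Let $B_n$ be the braid group. Let $\cB_n$ be the space of connected
closed $n$-braids, that is, of smooth free loops of unordered $n$-point
configurations in $\C$ which permute the points cyclically.

\begin{thm}\label{thmframed}
The space $\cF_n$ is weakly homotopy equivalent to $\cB_n$. Its
components correspond bijectively to the conjugacy classes of braids
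$\beta\in B_n$ whose closure is a knot. The component corresponding to
$\beta$ is aspherical, and its fundamental group is the centralizer of
$\beta$. Its elements are isotopic to the closure of $\beta$, and their
self linking number is the exponent sum of $\beta$.
\end{thm}

\noindent
Theorem \ref{thmframed} is proved in Subsection \ref{pfframed}. The
statement about components is implicit in the arguments of \cite{BW},
which use Garside's solution of the conjugacy problem. What is new is the
homotopy type. Our main step replaces the powers of the half twist in
\cite{BW} by a fast rotation, in the manner of convex integration
\cite{G}, and this can be done with any number of parameters.

The conjugacy class is a strictly finer invariant than $(K,W,S_j)$. For
$n=3$ there is only $S_1=S$, whereas some knots are closures of two
non-conjugate $3$-braids with equal exponent sums \cite{BM}.

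\subsection{The range of the classical invariants}
Write $\ell(\beta)$ for the exponent sum of a braid. The generalized
Jones conjecture, proved by Dynnikov and Prasolov \cite{DP} and by
LaFountain and Menasco \cite{LM}, states that if $\beta\in B_n$ and
$\beta_0\in B_{\braid(K)}$ both have closure $K$, then
\begin{equation}\label{jones}
|\ell(\beta)-\ell(\beta_0)|\le n-\braid(K).
\end{equation}
In particular $\ell(K)=\ell(\beta_0)$ is a knot invariant. Together with
the description of the components, this at once gives the optimal form of
\eqref{EW}.

\begin{thm}\label{thmrange}
A pair of integers $(W,S)$ is realized by a framed holonomic knot in the
class $K$ if and only if $W+S$ is odd and
$$
W+|S-\ell(K)|\le-\braid(K).
$$
\end{thm}

\noindent
Theorem \ref{thmrange} is proved in Subsection \ref{pfrange}. It implies
both inequalities in \eqref{EW}, since $|\ell(K)|-\braid(K)\le 2g(K)-1$
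by Bennequin's inequality \cite{B}. For the figure eight knot it gives
$W+|S|\le-3$, where \eqref{EW} gives $W+|S|\le 1$.

\subsection{Failure of the Smale principle}
Let $\cE_0$ be the space of all parametrized unknots in $\R^3$. By
Hatcher's proof of the Smale conjecture \cite{H}, see also
\cite[Theorem 1]{BH}, the inclusion $SO(3)\to\cE_0$ of the rotated copies
of the unit circle is a homotopy equivalence. Let $\cH_0\subset\cH$ be
the space of holonomic unknots. It is connected by \cite{BW}.

\begin{thm}\label{thmsmale}
Either the loop $f_s(t)=\cos(t+s)$, $0\le s\le2\pi$, has infinite order
in $H_1(\cH_0;\Z)$, or $H_2(\cH_0;\Q)\ne0$. Consequently the map
$j^2\colon\cH_0\to\cE_0$ has infinite kernel on $\pi_1$ or on $\pi_2$,
and the Smale principle for holonomic knots is false in $\R^3$.
\end{thm}

\noindent
Theorem \ref{thmsmale} is proved in Subsection \ref{pfsmale}. The
obstruction arises as follows. At a degenerate critical point the knot
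meets the $x$-axis. Two such points of an embedded curve therefore have
different critical values, and so they are ordered. This order
co-orients a cycle of codimension two in $\cH$.

We do not decide which of the two alternatives holds, and we prove the
failure only for the component of the unknot. For a failure of the
parametric $h$-principle for Legendrian knots, see Mart\'inez-Aguinaga
\cite{M}.

\section{Framed holonomic knots and closed braids}

We allow functions of any period. By linear rescaling of the variable,
this only multiplies our spaces by a contractible factor. We shall
describe knots by their plane curves. If $(x(\tau),y(\tau))$ is a closed
curve with
\begin{equation}\label{plane}
\frac{dx}{d\tau}=u\,y,\qquad u\text{ smooth and positive},
\end{equation}
then the substitution $dt=u\,d\tau$ turns it into $(f,f')$, and the third
coordinate of $j^2f$ is $z=u^{-1}dy/d\tau$. Crossings of the diagram are
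negative in $\{y>0\}$ and positive in $\{y<0\}$, see \cite{V,EW}.

An element of $\cB_n$ is written as a function
$w\colon\R/2\pi n\Z\to\C$, defined up to shifts by $2\pi$. Square
brackets denote any one of the differences
$$
[w](\theta)=w(\theta+2\pi j)-w(\theta),\qquad 0<j<n.
$$
The braid condition is that no $[w]$ has a zero. The generator
$\sigma_i$ of $B_n$ is a counterclockwise half turn of two neighboring
points, $\Delta$ is the half turn of all the points, and words are read
from left to right.

\subsection{Star-shaped knots}
Call $f\in\cF_n$ {\em ordered} if its local maximum values are positive
and its local minimum values are negative. Call it {\em star-shaped} if
$f'^2-ff''>0$. Star-shaped knots are ordered, and they are closed
$n$-braids around the $z$-axis. Let $\cS_n\subset\cF_n$ be the subspace
they form.

\begin{lem}\label{lemstar}
The inclusion $\cS_n\subset\cF_n$ is a weak homotopy equivalence.
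\end{lem}

\begin{proof}
We show first that the ordered knots are weakly equivalent to $\cF_n$.
This is a parametric version of an argument in \cite{V}. Given a compact
family in $\cF_n$, choose $\delta>0$ such that $f''\ne0$ wherever
$|f'|\le\delta$. Let $\chi$ be a function supported in
$(-\delta,\delta)$, equal to $1$ near $0$, with $\chi'(y)=-y\,k(y)$ and
$k\ge0$. For $R\ge0$ the plane curve
\begin{equation}\label{order}
\bigl(f-R\sgn(f'')\chi(f'),\ f'\bigr)
\end{equation}
satisfies \eqref{plane} with $u=1+R|f''|k(f')$. The corresponding space
curve is the image of $j^2f$ under the injective map
$$
(x,y,z)\mapsto\Bigl(x-R\sgn(z)\chi(y),\ y,\ \frac{z}{1+R|z|k(y)}\Bigr),
$$
so it is a framed holonomic knot. The deformation raises the maxima and
lowers the minima by $R$. It keeps ordered knots ordered, and for large
$R$ the whole family is ordered.

Now take a compact family of ordered knots. Put
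$\psi_L(x)=L^{-1}\tanh(Lx)$, with $\psi_0(x)=x$. Since $\psi_L'>0$, the
function $F=\psi_L\circ f$ is again an ordered knot, and
$$
F'^2-FF''=\psi_L'(f)\Bigl(\bigl(1+\tanh^2(Lf)\bigr)f'^2-\psi_L(f)f''\Bigr).
$$
As $\psi_L(f)=\lambda f$ with $0<\lambda\le1$, this is positive for all
$L$ if $f$ is star-shaped. For any ordered $f$ it is positive near the
critical points, where $ff''<0$. Away from them it is positive for large
$L$, because $|\psi_L|\le1/L$.
\end{proof}

Write the plane curve of $f\in\cS_n$ as $x=e^r\cos\theta$,
$y=-e^r\sin\theta$, where $r$ is a function of $\theta\in\R/2\pi n\Z$.
Condition \eqref{plane} forces $r'$ to vanish on $\pi\Z$. For any
function with this property,
$$
Dr=\frac{dr}{d\cos\theta}=-\frac{r'}{\sin\theta}
$$
is smooth. With $\zeta=Dr$ one finds
$$
u=1+\zeta\cos\theta,\qquad
z=e^r\,\frac{\zeta\sin^2\theta-\cos\theta}{1+\zeta\cos\theta},\qquad
\frac{\pa z}{\pa\zeta}=\frac{e^r}{u^2}>0.
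$$
Let $\cL_n\subset\cB_n$ consist of the braids of the form $r+iDr$. The
formulas identify $\cS_n$ with the open subset of $\cL_n$ where
$1+\zeta\cos\theta>0$. Multiplication by constants in $(0,1]$ preserves
this subset and moves any compact family into it. Hence
\begin{equation}\label{SL}
\cS_n\subset\cL_n\quad\text{is a weak homotopy equivalence.}
\end{equation}
Since $z$ increases with $\zeta$, the braid $r+i\zeta$ is linearly
homotopic in $\cB_n$ to $r+iz$, which is the knot $j^2f$ itself viewed as
a closed braid. With our conventions $\sigma_i$ gives a positive
crossing.

\subsection{Fast rotation}

\begin{lem}\label{lemtwist}
The inclusion $\cL_n\subset\cB_n$ is a weak homotopy equivalence.
\end{lem}

\begin{proof}
Let $\cA_n\subset\cB_n$ consist of the braids $r+is$ such that $r'=0$ on
$\pi\Z$, and $[s][Dr]>0$ wherever $[r]=0$. Linear interpolation from $s$
to $Dr$ is a deformation retraction of $\cA_n$ onto $\cL_n$. It therefore
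suffices to deform a map $(D^k,\pa D^k)\to(\cB_n,\cA_n)$, as a map of
pairs, into $\cA_n$.

First replace $w=r+is$, by a linear homotopy, with
$$
w(\theta)-\sum_{j\in\Z}w'(j\pi)\,h(\theta-j\pi),
$$
where $h$ is a real, $C^0$-small function supported near $0$, with
$h(0)=0$ and $h'(0)=1$. Over $\pa D^k$ this leaves $r$ unchanged, and it
preserves the sign of $[s]$ at the zeros of $[r]$. So we may assume that
$Dr$ and $Ds$ are both defined. Put
$$
q=[s][Dr]-[r][Ds].
$$
By compactness there are constants $M,\eta>0$ such that $|q|\le M$ and
$|[s]|\le M$ everywhere, and such that over $\pa D^k$ we have $q>0$
wherever $|[r]|\le\eta$.

Fix $0<\eps<1$ with $2\eps M<\min(\eta,\eta^2)$. Deform $r+is$ linearly
to $r+i\eps s$, and continue with the braids
$$
r_N+is_N=e^{-i\varphi}(r+i\eps s),\qquad \varphi=N(\cos\theta-1),
$$
where $N$ increases from $0$. Since $D\varphi=N$,
$$
Dr_N=Ns_N+\cos\varphi\,Dr+\eps\sin\varphi\,Ds.
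$$
At a zero of $[r_N]$ we have $[r]=-[s_N]\sin\varphi$ and
$\eps[s]=[s_N]\cos\varphi$. Hence at such a point
\begin{equation}\label{key}
[s_N][Dr_N]=N\bigl([r]^2+\eps^2[s]^2\bigr)+\eps q.
\end{equation}
For large $N$ this is positive over all of $D^k$.

It remains to check that \eqref{key} is positive over $\pa D^k$ for every
$N\ge0$. This is clear where $|[r]|\le\eta$. Where $|[r]|>\eta$ we have
$|[s_N]|>\eta$, so $|\cos\varphi|\le\eps M/\eta<\frac12$. Then
$|\varphi|>1$ and $N>\frac12$, so \eqref{key} exceeds
$\frac12\eta^2-\eps M>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmframed}}\label{pfframed}
By Lemma \ref{lemstar}, \eqref{SL} and Lemma \ref{lemtwist}, the
inclusions
\begin{equation}\label{zigzag}
\cF_n\supset\cS_n\subset\cL_n\subset\cB_n
\end{equation}
are weak equivalences. The configuration space is a $K(B_n,1)$. The
components of its free loop space therefore correspond to conjugacy
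classes, and they are aspherical with the centralizers as fundamental
groups. The knot class and $S$ are constant on components of $\cF_n$, so
they can be read off from the diagram of a generic star-shaped knot. That
diagram is a closed braid diagram of $\beta$.\qed

\subsection{Proof of Theorem \ref{thmrange}}\label{pfrange}
By Theorem \ref{thmframed}, the pairs which occur are the pairs
$(-n,\ell(\beta))$ with $\beta\in B_n$ closing to $K$. They satisfy the
inequality by \eqref{jones}. They satisfy the parity condition because
an $n$-cycle has sign $(-1)^{n-1}$. Conversely, $p$ positive and $q$
negative Markov stabilizations of $\beta_0$ give the pair
$(-\braid(K)-p-q,\ \ell(K)+p-q)$. Every pair satisfying the two
conditions has this form.\qed

\subsection{Paths of framed holonomic knots}
To $f\in\cF_n$ we associate the configuration of the $n$ points
$(f,f'')$ at its maxima. Under \eqref{zigzag} it corresponds to the
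configuration of the closed braid at $\theta=0$. Call $f$
{\em separated} if its maximum values are distinct. Call a maximum
{\em free} if no other maximum has the same value and larger $f''$, that
is, if no point of the configuration lies vertically above it.

All the deformations and identifications above preserve the order of the
first coordinates of these $n$ points, including coincidences. They also
preserve the vertical order of points with equal first coordinates. Hence
the maps \eqref{zigzag} remain weak equivalences when restricted to
separated knots and braids, and also for knots and braids with a marked
free maximum.

Configurations with distinct first coordinates form a contractible set,
which we use as base point. A separated knot $f$ thus has a well defined
braid $\beta(f)\in B_n$. A path in $\cF_n$ between separated knots has a
{\em trace} in $B_n$, namely the braid swept out by the maxima. The trace
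is the isomorphism from $\pi_1(\cF_n,f)$ to the centralizer of
$\beta=\beta(f)$. We write $G_\beta$ and $T_\beta$ for the loops with
traces $\beta$ and $\Delta^2$. In $\cB_n$ they are given by
$$
G_\beta\colon s\mapsto w(\theta+s),\qquad
T_\beta\colon s\mapsto e^{is}w(\theta),\qquad 0\le s\le2\pi.
$$
Their free homotopy classes depend only on the conjugacy class of
$\beta$.

\begin{lem}\label{lempath}
Let $f,g\in\cF_n$ be separated, with
$\beta(g)=\gamma^{-1}\beta(f)\gamma$. Suppose that $\gamma$ is
represented by a motion of $n$ points during which one marked point stays
free. Then there is a path in $\cF_n$ from $f$ to $g$, with trace
$\gamma$, along which the corresponding maximum stays free.
\end{lem}

\begin{proof}
Evaluation at $\theta=0$ is a fibration from $\cB_n$ to the configuration
space, and the components of a fiber are distinguished by their braids.
Lift the motion, and complete the lift by a path in the last fiber. This
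gives the required path in $\cB_n$. Now apply the marked version of
\eqref{zigzag}.
\end{proof}

\section{Counting pairs of degenerate critical points}

\subsection{A class of degree two}
Let $s$ be a degenerate critical point of $f\in\cH$. Then $f'''(s)\ne0$,
since $j^2f$ is an immersion. For nearby functions, the equation
$f''(s)=0$ therefore determines $s$, and we put
$$
\mu_s=-f'(s)f'''(s).
$$
This function vanishes on the wall where the critical point is
degenerate. It is positive on the side where two critical points have
been born.

Let $X\subset\cH$ be the set of knots with two degenerate critical points
at which $f'''$ has opposite signs. It is the projection of the set
$\tilde X$ of triples $(f,s,t)$ with
$$
f'(s)=f''(s)=f'(t)=f''(t)=0,\qquad f'''(s)f'''(t)<0,\qquad f(s)<f(t).
$$
The set $\tilde X$ is closed in $\cH\times S^1\times S^1$. Indeed, at a
limit point the third derivatives are still non-zero, so they have
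opposite signs and $s\ne t$. Then $f(s)\ne f(t)$, because $j^2f$ is
injective.

Thus $\tilde X\to\cH$ is a proper immersion of codimension two. We
co-orient it by $d\mu_s\wedge d\mu_t$. Intersection numbers with it
define a class
$$
c\in H^2(\cH,\cH-X;\Z).
$$
The class $c$ is invariant under the involution $\iota f(t)=f(-t)$, which
preserves critical values and the functions $\mu$. The intersection
number is also unaffected by translations of the variable. So $c(\Gamma)$
is defined for every compact oriented surface $\Gamma$ mapped to $\cH$ or
to $\bar\cH$ with boundary outside $X$.

\subsection{Stabilization at a free maximum}\label{stab}
We need a version of the holonomic Markov move of \cite{V} which depends
continuously on the knot.

Fix an even function $p\ge0$ with support $[-1,1]$ such that $p'<0$ on
$(0,1)$, $p''(0)<0$, $p(0)=\frac32$ and $\int p<2$. For $0\le s\le1$
define $h_s\colon\R\to\R$ by $h_s(0)=2$ and $h_s'=1-sp$. Then
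$-\frac12\le h_s'\le1$, and $h_s\ge1$ on $[-1,1]$.

The curve $j^2h_s$ is embedded. For $s>0$ the pair $(h_s',h_s'')$
determines a point of $(-1,1)$, and it equals $(1,0)$ exactly on the
complement, where $h_s$ is injective. The only degenerate critical point
in the family is a transverse birth at $s=\frac23$, with $h_s'''>0$. The
plane curve of $h_1$ has one curl, whose crossing lies in the upper half
plane.

Let $A$ be a free maximum of $f\in\cF_n$, located at $t=0$. Let $I$ be
the vertical segment from $j^2f(0)$ to the $x$-axis. It meets the knot
only in its lower end point. For a large number $\Lambda$, replace the
arc $-e^{-\Lambda/2}\le t<0$ of the plane curve by
$$
x=f(q),\qquad y=f'(q)\,h_s'(\tau),\qquad\text{where }
q=-e^{-\Lambda h_s(\tau)},\quad h_s(\tau)\ge\tfrac12.
$$
This satisfies \eqref{plane} with $u=\Lambda|q|$, and
$$
z=f''(q)\,h_s'^2+\frac{f'(q)}{\Lambda|q|}\,h_s''.
$$
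The new arc coincides with the old one for $s=0$, and runs along it for
$|\tau|\ge1$. It is embedded, because $f'(q)>0$ and so $(x,y,z)$
determines $j^2h_s$. As $\Lambda\to\infty$, the part $|\tau|\le1$ enters
any given neighborhood of $I$. It could therefore meet the rest of the
knot only just after $t=0$, where $y\le0$ and $z$ is close to $f''(0)<0$.
But its points with $y\le0$ have $z\ge\frac14f''(0)-o(1)$.

For all large $\Lambda$ we thus obtain a path in $\bar\cH-X$ from $f$ to
a knot $f_A\in\cF_{n+1}$. We call it the {\em negative stabilization} at
$A$. The {\em positive stabilization} is its conjugate by $\iota$. The
third derivatives at the two births have opposite signs.

The construction applies along any path $P$ in $\cF_n$ on which $A$ stays
free. It gives a strip in $\bar\cH-X$ between $P$ and a path $P_A$ in
$\cF_{n+1}$. We may prescribe $\Lambda$ at the two ends, provided that
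all larger values are admissible there, by letting $\Lambda$ vary while
the knot rests.

The stabilization replaces $A$ by two maxima. They lie close to $I$, and
the new one has slightly smaller value. So the segment between them
misses the other maxima and is never vertical. The trace of $P_A$ is
therefore obtained from that of $P$ by replacing the strand of $A$ with
two parallel strands.

When a strand is added on the left of a braid we call the new generator
$\sigma_0$. We write $\sim$ for conjugacy, after renumbering the strands
if necessary.

\begin{lem}\label{lemmarkov}
Let $f\in\cS_n$, $n\ge2$, be separated, with braid $\beta$. Stabilize
with sign $a=\pm1$ at the largest maximum $A$, and with sign $b=\pm1$ at
the smallest maximum $B$. Then
$$
\beta(f_A)\sim\beta\sigma_n^a,\qquad
\beta(f_B)\sim\sigma_0^b\beta,\qquad
\beta(f_{AB})\sim\sigma_0^b\beta\sigma_n^a.
$$
\end{lem}

\begin{proof}
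A stabilization adds a small curl to the diagram, on the inner side of
the strand and next to the maximum. Its crossing has the sign of the
stabilization. It comes just before the positive $x$-axis if it is
negative, and just after if it is positive.

Apply \eqref{order} with small $\delta$ and large $R$. This pulls the new
minimum along the $x$-axis past the origin. The branches through that
minimum pass over the branches through all maxima they meet, and they
meet no branch through another minimum. The second deformation in Lemma
\ref{lemstar} is a plane isotopy, so the braid can now be read from the
diagram.

The curl at $B$ becomes a new innermost strand, and gives
$\beta\sigma_0^{-1}$ or $\sigma_0\beta$. The curl at $A$ becomes a strand
which moves inwards over the others, circles the origin, and moves back
over them. Put $d=\sigma_n\cdots\sigma_1$, and let
$\beta'=d^{-1}\beta d$ be $\beta$ with its indices raised by one. The
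resulting word is $\sigma_n^{-1}d\beta'd^{-1}=\sigma_n^{-1}\beta$ or
$d\beta'd^{-1}\sigma_n=\beta\sigma_n$. For $f_{AB}$ the same computation
applies with $\beta(f_B)$ in place of $\beta$, and $\sigma_0$ commutes
with $\sigma_n$.
\end{proof}

\subsection{A relation between full twists}

\begin{prp}\label{prprel}
Let $\beta\in B_n$, $n\ge2$, close to a knot, and let $a,b=\pm1$. There
is a connected compact oriented surface $\Gamma$ in $\bar\cH$ with
$$
\pa\Gamma=T_\beta-T_{\beta\sigma_n^a}-T_{\sigma_0^b\beta}
+T_{\sigma_0^b\beta\sigma_n^a},
$$
such that $c(\Gamma)=0$ if $a=b$, and $c(\Gamma)=\pm2$ if $a\ne b$.
\end{prp}

\begin{proof}
Let $f$, $A$, $B$ be as in Lemma \ref{lemmarkov}. Let $g\in\cS_n$ be
separated with braid $\Delta^{-1}\beta\Delta$. For $g$, let $A$ denote
the {\em smallest} maximum and $B$ the {\em largest}. Stabilizations at
$A$ always have sign $a$, and those at $B$ have sign $b$.

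For all large $\Lambda$ the two stabilizations of $f$ take place in
disjoint regions. They span a square $\square_f$ with corners $f$, $f_A$,
$f_B$, $f_{AB}$. Likewise we get a square $\square_g$. Orient both
squares by taking the parameter at $A$ first.

When a row of points is turned counterclockwise by $\pi$, the point which
starts on the right stays free. Lemma \ref{lempath} thus gives two paths
with trace $\Delta$: a path $P$ from $f$ to $g$ with $A$ free, and a path
$Q$ from $g$ to $f$ with $B$ free.

Let $\sigma_A$ and $\sigma_B$ be the generators which exchange the two
maxima that replace $A$, respectively $B$, in a stabilization of $g$. By
Subsection \ref{stab}, $P_A$ has trace $\Delta\sigma_A^{-1}$ and $Q_B$
has trace $\sigma_B^{-1}\Delta$. Here and below $\Delta$ is the half
twist on all strands present. Since $\Delta^2$ is central, Lemma
\ref{lempath} gives two more paths:
\begin{itemize}
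\item $Q'$ from $g_A$ to $f_A$, with trace $\sigma_A\Delta$ and $B$ free;
\item $P'$ from $f_B$ to $g_B$, with trace $\Delta\sigma_B$ and $A$ free.
\end{itemize}
The paths $P'_A$ and $Q'_B$ have traces $\Delta\sigma_A^{-1}\sigma_B$ and
$\sigma_A\sigma_B^{-1}\Delta$. So the four loops
$$
PQ,\qquad P_AQ',\qquad P'Q_B,\qquad P'_AQ'_B
$$
all have trace $\Delta^2$. By Lemma \ref{lemmarkov} they are the four
loops in the statement.

Let $\Sigma(P)$ be the stabilization strip over $P$, oriented so that $P$
occurs positively in its boundary, and similarly for the other paths. In
$$
\Gamma=\square_f-\square_g+\Sigma(P)-\Sigma(P')+\Sigma(Q)-\Sigma(Q')
$$
the eight ends of the strips cancel the eight edges of the squares. What
remains of the boundary is $PQ-P_AQ'-P'Q_B+P'_AQ'_B$.

The strips miss $X$, and so do the squares if $a=b$. If $a\ne b$, each
square meets $X$ transversely in one point. The critical value at $A$ is
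the larger of the two in $\square_f$ and the smaller in $\square_g$. The
two intersections therefore have opposite signs, and
$c(\square_f-\square_g)=\pm2$.
\end{proof}

\section{Holonomic satellites}

For $f\in\cH$ of period $2\pi$, let $\tau=(f',f'',f''')$ be the tangent
vector of $j^2f$, and let $\nu=\R^3/\R\tau$ be the normal bundle. A
{\em normal frame} is a periodic family of real linear isomorphisms
$E(t)\colon\C\to\nu_t$. A $2\pi n$-periodic section $U$ of $\nu$ is
{\em braided} if no difference $[U]$ has a zero.

If $V$ is a $2\pi n$-periodic lift to $\R^3$ of a braided section, then
$j^2f+\eps V$ is embedded for small $\eps>0$, uniformly in compact
families. Indeed, at a double point the parameters would differ by
$2\pi j+\lambda$, with $\lambda=O(\eps)$ and $0<j<n$. This gives
$\lambda\tau+\eps[V]=O(\eps^2)$, which is impossible for small $\eps$.
For $U=Ew$ with $w\in\cB_n$, the curve is the ordinary satellite of
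$j^2f$ with pattern $w$.

\begin{prp}\label{prpsat}
Let $(f,E,w)$ depend smoothly on a parameter in a compact connected
manifold. Here $f\in\cH$, $E$ is a normal frame, and
$w\colon\R/2\pi n\Z\to\C$ is a closed braid. Then there is a smooth
family of $2\pi n$-periodic functions $v$ such that the image of $j^2v$
in $\nu$ is braided, and is homotopic to $Ew$ through families of braided
sections. In particular $f+\eps v$ is a family of holonomic knots for
small $\eps>0$.
\end{prp}

\begin{proof}
Define a connection on the trivial $\R^3$-bundle over the circle by
$$
\nabla(V_0,V_1,V_2)=\Bigl(V_0'-V_1,\ V_1'-V_2,\
V_2'-f''''\,\frac{\langle\tau,V\rangle}{|\tau|^2}\Bigr).
$$
A section $V$ is a $2$-jet extension exactly when $\nabla V$ is a
multiple of $e=(0,0,1)$. Since $\nabla\tau=0$, the connection descends to
$\nu$. So does the linear form
$$
\eta(V)=\det(\tau,V,e)=f'V_1-f''V_0.
$$
We have $\eta(\nabla e)=-f'$. Where $f'\ne0$, the vector $e$ spans the
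kernel of $\eta$ in $\nu$.

Choose $\delta>0$ with $\max f'>2\delta$ and $\min f'<-2\delta$
throughout the family. Let $\chi\ge0$ be a smooth function which is
positive exactly on $(0,\infty)$. Define $\kappa$ and $\psi$ by
$\kappa(0)=\psi(0)=0$ and
$$
\kappa'=2\pi\,\frac{\chi(f'-2\delta)}{\int\chi(f'-2\delta)},\qquad
\pm\psi'=\frac{\chi(f'-\delta)}{\int\chi(f'-\delta)}
-\frac{\chi(-f'-\delta)}{\int\chi(-f'-\delta)},
$$
with integrals over one period. Then $\kappa(t)-t$ and $\psi(t)$ are
$2\pi$-periodic.

Let $E_1(t)$ be the parallel transport of $E(\kappa(t))$ from $\kappa(t)$
to $t$. It defines a complex structure $J$ on $\nu$. Where $f'\ne0$, the
number $\eta(Je)=\det(\tau,Je,e)$ is non-zero, and its sign depends only
on the orientation of the frame. So we can fix the sign of $\psi$ such
that
$$
m=\psi'\,\eta(Je)/f'\ge0,
$$
with strict inequality where $|f'|>\delta$. Now put
$$
U(t)=E_1(t)\,e^{iN\psi(t)}\,w(\kappa(t)).
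$$
This section is braided. Letting $N$ decrease to $0$ and deforming
$\kappa$ linearly to the identity gives a homotopy to $Ew$. Moreover
$$
\nabla U=N\psi'JU+\kappa'\,O(1),
$$
where $O(1)$ is bounded independently of $N$. In particular $\nabla U=0$
where $|f'|\le\delta$. Hence the sections
$$
U_s=U+s\,\frac{\eta(\nabla U)}{f'}\,e,\qquad 0\le s\le1,
$$
are smooth.

We claim that all $U_s$ are braided if $N$ is large. A difference $[U_s]$
can vanish only at a point where $|f'|>\delta$ and $[U]=\lambda e$. There
$\lambda\ne0$, and
$$
[U_s]=\bigl(\lambda+s(Nm\lambda+\kappa'O(1))\bigr)e.
$$
If $\kappa'=0$ this is non-zero. If $\kappa'\ne0$ then $f'>2\delta$, so
$m$ and $|\lambda|$ are bounded away from zero, uniformly in $N$. The
claim follows.

By construction $\eta(\nabla U_1)=0$, and $\nabla U_1=0$ where
$|f'|<\delta$. Thus $\nabla U_1=pe$ for a smooth function $p$ which
vanishes where $|f'|<\delta$. Solve $\nabla V=pe$ in $\R^3$ over the real
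line, with $V(0)$ the lift of $U_1(0)$ orthogonal to $\tau$. Then
$V=j^2v_0$ for some function $v_0$, and $V$ projects to $U_1$.

The difference $V(t+2\pi n)-V(t)$ is parallel and projects to zero, so it
equals $C\tau$ for a constant $C$. Therefore
$$
v=v_0-\frac{C}{2\pi n}\,tf'
$$
is periodic. Since $j^2(tf')=t\tau+(0,f',2f'')$, the image of $j^2v$ in
$\nu$ differs from $U_1$ by a $2\pi$-periodic section. Adding multiples
of such a section does not change the differences.
\end{proof}

We call $f+\eps v$, for small $\eps$, the {\em holonomic satellite} of
the family. It has the following two properties.

\begin{itemize}
\item[{\bf S1}]
Over a compact set of parameters where $f$ is star-shaped, the holonomic
satellite is star-shaped. As a family of closed braids around the
$z$-axis it is homotopic to the ordinary satellite.
\item[{\bf S2}]
If the family $f$ misses $X$, so does its holonomic satellite. If the
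family is an oriented surface $\Gamma$ with boundary outside $X$, then
its holonomic satellite $\Gamma'$ satisfies $c(\Gamma')=n^2c(\Gamma)$.
\end{itemize}

Property {\bf S1} holds because all curves $j^2f+\eps V$ in the homotopy
are $C^1$-close to the $n$-fold cover of $j^2f$, and so are closed
braids. For {\bf S2}, make $\Gamma$ transverse to $\tilde X$. As
$\eps\to0$, the family $f+\eps v$ converges smoothly to $f$, regarded as
a function on $\R/2\pi n\Z$. On this cover each pair $(s,t)$ counted by
$c(\Gamma)$ has $n^2$ lifts. Each lift is a transverse solution of the
equations for $\tilde X$, so it persists, with the same sign, for small
$\eps$. By compactness no other solutions appear.

\section{Examples: loops of holonomic unknots}

\subsection{Two cabled unknots}\label{cables}
Let $\omega=\sigma_2\sigma_1\sigma_3\sigma_2\in B_4$ be the crossing of
two pairs of parallel strands. The braid relations give
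\begin{gather*}
\omega\sigma_1=\sigma_3\omega,\qquad \omega\sigma_3=\sigma_1\omega,\\
(\sigma_3\sigma_2\sigma_1)^2=\omega\sigma_1^2,\qquad
(\sigma_3\sigma_2\sigma_1)\sigma_2=\sigma_1(\sigma_3\sigma_2\sigma_1).
\end{gather*}
Define $\alpha=\sigma_2^{-3}\sigma_1\sigma_2^2\in B_3$ and
$$
\gamma=\sigma_1^{-5}\omega\sigma_1^2=\sigma_3^2\omega\sigma_3^{-5}
=(\sigma_3\sigma_2\sigma_1)\,\sigma_2^{-5}\,(\sigma_3\sigma_2\sigma_1)
\in B_4.
$$
For $j=0,1$, cyclic permutations and the relation
$\sigma_3^{-3}\sigma_2\sigma_3=\sigma_2\sigma_3\sigma_2^{-3}$ give
$$
\sigma_0^j\gamma\sim\sigma_0^j\omega\sigma_3^{-3}
\sim\sigma_0^j\sigma_1\sigma_2\sigma_3^{-3}\sigma_2\sigma_3
=\sigma_0^j\sigma_1\sigma_2^2\sigma_3\sigma_2^{-3}.
$$
Hence
\begin{equation}\label{conj1}
\sigma_0^j\gamma\sim\sigma_0^j\alpha\sigma_3,\qquad
\sigma_0^j\alpha\sim\sigma_0^j\sigma_1\sigma_2^{-1},\qquad j=0,1.
\end{equation}
In particular $\alpha$ and $\gamma$ close to unknots.

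Next, $\gamma\sigma_4\sim\sigma_4\omega\sigma_1^{-3}$. This word is
$\sigma_0\omega\sigma_3^{-3}$ with the order of the generators reversed,
and that reversal is conjugation by $\Delta$. So
\begin{equation}\label{conj2}
\gamma\sigma_4\sim\sigma_0\gamma.
\end{equation}
Finally, the third expression for $\gamma$ gives
\begin{align*}
\sigma_0\gamma\sigma_4
&=\sigma_3\,(\sigma_0\sigma_2\sigma_1)\,\sigma_2^{-5}\,
(\sigma_3\sigma_2\sigma_4)\,\sigma_1\\
&\sim(\sigma_1\sigma_0\sigma_2\sigma_1)\,\sigma_2^{-5}\,
(\sigma_3\sigma_2\sigma_4\sigma_3).
\end{align*}

Call a $2k$-braid a {\em cable} if it arises from
$\sigma_1\cdots\sigma_{k-1}$ by doubling every strand and inserting an
odd total number of half twists in the pairs. We have shown that $\gamma$
is a cable with $k=2$, and that $\sigma_0\gamma\sigma_4$ is conjugate to
a cable with $k=3$.

\subsection{Proof of Theorem \ref{thmsmale}}\label{pfsmale}
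Let $R$ denote the loop $\cos(t+s)$. Assume, for a contradiction, that
$R$ has finite order in $H_1(\cH_0;\Z)$ and that $H_2(\cH_0;\Q)=0$.

By the second assumption, $c$ is the coboundary of a class
$\phi\in H^1(\cH_0-X;\Q)$. Since $c$ is $\iota$-invariant, we may average
and take $\phi$ to be $\iota$-invariant. As $\iota$ reverses $R$, we get
$\phi(R)=0$. The loop $R$ is an orbit of the circle action, and $\cH_0-X$
is connected. So $\phi$ descends to $\bar\cH_0-X$. A connected surface
$\Gamma$ in $\bar\cH_0$ with non-empty boundary lifts to $\cH_0$. If its
boundary misses $X$, we therefore have
\begin{equation}\label{stokes}
\phi(\pa\Gamma)=c(\Gamma).
\end{equation}
For a braid $\beta$ which closes to the unknot, put
$\Phi(\beta)=\phi(T_\beta)$.

\medskip\noindent
{\em Step 1: $\phi(G_\beta)=0$ whenever $\beta\in B_n$ closes to the
unknot.}

By the first assumption there is a connected surface $\Gamma$ in $\cH_0$
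whose boundary runs $m$ times around $R$, for some $m\ge1$. Then
$c(\Gamma)=m\phi(R)=0$.

Give the circle $(\cos t,-\sin t,0)$ the normal frame consisting of the
radial and the vertical vector, and transport this frame by $SO(3)$.
Since $SO(3)\to\cE_0$ is a homotopy equivalence, the frames extend over
$\cE_0$. So we obtain normal frames over $\Gamma$. The curves
$j^2\cos(t+s)$ are deformed into rotated copies of that circle by scaling
$z$ to zero. Hence, after a homotopy, the frames along $\pa\Gamma$ are
radial and vertical.

Let $\Gamma'$ be the holonomic satellite of $\Gamma$ with a constant
pattern $w$ representing $\beta$. On the knot $\cos(t+s)$ we have
$\theta=t+s$. By {\bf S1}, the boundary of $\Gamma'$ is thus homotopic in
$\cF_n$ to the loop $s\mapsto w(\theta-s)$ run $m$ times, which is
$G_\beta^{-m}$. In particular $\Gamma'$ consists of unknots. By
\eqref{stokes} and {\bf S2},
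$$
-m\,\phi(G_\beta)=c(\Gamma')=n^2c(\Gamma)=0.
$$
This proves the claim. Since $\Delta^2=\sigma_1^2$ in $B_2$ and
$\Delta^2=(\sigma_1\sigma_2)^3$ in $B_3$, it follows that
\begin{equation}\label{torus}
\Phi(\sigma_1)=\Phi(\sigma_0\sigma_1)=0.
\end{equation}

\medskip\noindent
{\em Step 2: $\Phi(\beta)=0$ whenever $\beta\in B_{2k}$ is a cable which
closes to the unknot.}

Let $\rho=\sigma_1\sigma_3\cdots\sigma_{2k-1}$, which commutes with
$\beta$. Choose a star-shaped knot $f$ with braid
$\sigma_1\cdots\sigma_{k-1}$, and give it the radial and vertical frame.
The closure of $\beta$ is an ordinary satellite of $f$ whose pattern $w$
is a closed $2$-braid. The loop of patterns $e^{is}w$ turns each pair of
strands once around, so it gives the loop with trace $\rho^2$.

Join $f$ to $\cos t$ by a path in $\cH_0-X$, and extend the frame along
the path. Take the holonomic satellite over $[0,1]\times S^1$, with
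patterns $e^{is}w$. By {\bf S1} and {\bf S2}, this is a homotopy in
$\cH_0-X$ from the loop with trace $\rho^2$ to a loop of unknots in
$\cF_2$. The latter lies in the component of $\sigma_1^{\pm1}$, whose
fundamental group $B_2$ is generated by $G_{\sigma_1^{\pm1}}$. So $\phi$
vanishes on it, by Step 1.

Regard $\phi$ as a homomorphism from the centralizer of $\beta$ to $\Q$.
We have seen that it vanishes on $\rho$ and on $\beta$. Each of the
braids $\beta^k$ and $\Delta^2$ is the doubled full twist on $k$ strands,
with an equal number of half twists inserted in every pair. So they
differ by a power of $\rho$, and $\Phi(\beta)=0$.

\medskip\noindent
{\em Step 3: the contradiction.}

By Proposition \ref{prprel} and \eqref{stokes}, if $\beta\in B_n$,
$n\ge2$, closes to the unknot, then
\begin{equation}\label{rel}
\Phi(\sigma_0^b\beta\sigma_n^a)-\Phi(\sigma_0^b\beta)
-\Phi(\beta\sigma_n^a)+\Phi(\beta)=
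\begin{cases}0&\text{if }a=b,\\ \pm2&\text{if }a\ne b.\end{cases}
\end{equation}
By Step 2 and Subsection \ref{cables},
$\Phi(\gamma)=\Phi(\sigma_0\gamma\sigma_4)=0$.

Apply \eqref{rel} to $\gamma$ with $a=b=1$. In view of \eqref{conj2} this
gives $\Phi(\sigma_0\gamma)=0$. By \eqref{conj1}, both
$\Phi(\sigma_0\alpha\sigma_3)$ and $\Phi(\alpha\sigma_3)$ therefore
vanish.

Next apply \eqref{rel} to $\alpha$ with $a=b=1$. We obtain
$\Phi(\sigma_0\alpha)=\Phi(\alpha)$, which by \eqref{conj1} says
$$
\Phi(\sigma_0\sigma_1\sigma_2^{-1})=\Phi(\sigma_1\sigma_2^{-1}).
$$
Finally apply \eqref{rel} to $\sigma_1\in B_2$ with $a=-1$ and $b=1$. By
\eqref{torus} it reads
$$
\Phi(\sigma_0\sigma_1\sigma_2^{-1})-\Phi(\sigma_1\sigma_2^{-1})=\pm2.
$$
This contradiction proves the first assertion of the theorem.

If $\pi_1(\cH_0)$ is finite, then $R$ has finite order, so
$H_2(\cH_0;\Q)\ne0$. In that case $H_2(\cH_0;\Q)$ is a quotient of
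$\pi_2(\cH_0)\otimes\Q$. Hence $\pi_1(\cH_0)$ or $\pi_2(\cH_0)$ is
infinite. Since $\pi_1(\cE_0)=\Z/2$ and $\pi_2(\cE_0)=0$, the second
assertion follows.\qed

\end{document}
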